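\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pe}{\mathrm{Pe}}

\title{Domain Decomposition Methods for Nonsymmetric Space Fractional
Equations and General Coercive Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the additive Schwarz preconditioner with exact nonsymmetric
subspace solvers is analyzed for coercive problems whose skew-symmetric part is
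neither small nor of lower order. Suppose that the numerical range of the form
lies in a sector of half-angle $\theta<\pi/2$, and that the subspaces give the
condition number $\kappa$ for its symmetric part. It is shown that GMRES
reduces the residual by a factor $\varepsilon$ in
$O(\kappa^{\pi/(2\pi-4\theta)}\log(1/\varepsilon))$ steps. The coarse mesh need
not be fine, and the exponent is sharp. For space fractional diffusion with an
arbitrary nondegenerate directional measure this gives
$O(\sqrt{H/\delta}\,\log(1/\varepsilon))$ steps, where $H$ is the subdomain
diameter and $\delta$ is the overlap. A convection term enters the estimates
only through the P\'eclet number of the coarse mesh, which need not be small.
For the multiplicative method with $m$ stages, the classical relaxation limit
$2$ becomes $2/(1+\tan\theta\cot(\pi/m))$, and this limit is sharp too.
\end{abstract}

\section{Introduction}\label{sec1}

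Super-diffusion with preferred directions is modelled by the space fractional
partial differential equation (SFPDE)
\begin{equation}\label{eq:sfpde}
-\int_{S^{d-1}}D_z^{2\alpha}u\,dM(z)+b\cdot\nabla u+cu=f\quad\hbox{in }\Omega
\end{equation}
(see \cite{MBB,ER}). Here $1/2<\alpha<1$, $c\ge0$, $D_z^{2\alpha}$ is the
fractional derivative along $z$, and $M$ is a probability measure on the unit
sphere of $\mathbb{R}^d$. In one dimension the equation reads
\[
-(p\,{}_{-\infty}D_x^{2\alpha}+q\,{}_xD_\infty^{2\alpha})u+bu'+cu=f,
\qquad p+q=1 .
\]
Jiang and Xu \cite{JX} treated the symmetric case, in which $b=0$ and $M$ is
even ($p=q$). They proved the condition number bound $C(1+H/\delta)$ for the
two-level additive Schwarz method. Optimal multilevel methods are now also
available for the fractional Laplacian \cite{FMP,BNWX,FHMP}, which is again
symmetric. If $M$ is not even, the skew-symmetric part of (\ref{eq:sfpde}) has
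the same order as the symmetric part, and it may be the larger of the two.

The Schwarz preconditioner is built from submatrices of the stiffness matrix
and from a Galerkin coarse matrix. So it is defined without symmetry, and it is
commonly used with GMRES. Its analysis goes back to Cai and Widlund
\cite{CW92,CW93} (see also \cite{XC} and Chapter 11 of \cite{TW}). One shows
that the preconditioned operator has a positive definite symmetric part, and
applies the estimate of \cite{EES}. This requires that the nonsymmetry be
small, or that it be of lower order and the coarse mesh be sufficiently fine.
Results for spectral coarse spaces likewise require a sufficiently rich coarse
space \cite{BDGMS,NP}.

Outside this range the positivity can fail although GMRES converges well. This
was observed for nonsymmetric discontinuous Galerkin methods \cite{AA} and for
convection-diffusion problems \cite{AS}. Bounds for the norms of the
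preconditioned operator and its inverse are known \cite{FL,ABV}, but they do
not imply a GMRES estimate. For this reason the preconditioner is symmetrized
in \cite{ABV}; symmetric preconditioners for coercive problems are well
understood \cite{Starke,Spillane,SS}. The estimate of \cite{CG} allows the
origin to lie in the numerical range, but still restricts the size of the
skew-symmetric part. As far as we know, it has remained open whether coercivity
and boundedness suffice for GMRES with the unmodified Schwarz preconditioner to
inherit the mesh-independent convergence of the symmetric theory.

In this paper, we shall prove that they do. Let the numerical range of the form
lie in the sector $|\arg\zeta|\le\theta<\pi/2$, and let $\kappa$ be the
condition number of the additive Schwarz operator of its symmetric part. Our
results are as follows.
\begin{enumerate}
\item[1)] For every space decomposition, GMRES with the nonsymmetric additive
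preconditioner halves the residual in
\[
C(\theta)\,\kappa^{\pi/(2\pi-4\theta)}
\]
steps (Theorem \ref{th:add}). The exponent cannot be lowered for any $\theta$
(Theorem \ref{th:sharp}). Thus each condition number bound of the symmetric
theory gives a GMRES bound for the nonsymmetric problem.
\item[2)] No bound on $\theta$ is needed if the form is bounded on the scales
below that of the coarse space (Theorem \ref{th:pe}).
\item[3)] The multiplicative preconditioner with $m$ stages and relaxation
parameter $\omega$ has a uniform GMRES bound if
$\omega<2/(1+\tan\theta\cot(\pi/m))$ (Theorem \ref{th:mult}), and may be
singular otherwise (Example \ref{ex:mult}).
\item[4)] For (\ref{eq:sfpde}) with $b=0$, the additive method halves the
residual in $C\sqrt{H/\delta}$ steps, for every nondegenerate $M$ and every
$H$. This is the count which the bound of \cite{JX} gives for conjugate
gradients in the symmetric case. For $b\ne0$, and for second order
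convection-diffusion problems ($\alpha=1$), the count is bounded in terms of
$H/\delta$ and $|b|H^{2\alpha-1}$, whatever their values
(Theorem \ref{th:model}).
\end{enumerate}

For $\theta>\pi/4$ the preconditioned operator $P$ can have eigenvalues in the
left half-plane, so no choice of inner product makes \cite{EES} applicable. We
use instead the quotient $B(u,Pu)/B(u,u)$, where $B$ is the nonsymmetric form
itself. It stays away from the negative real axis and controls the resolvent of
$P$. Quotients of numerical ranges were used to locate the spectrum of a
product by Williams \cite{Williams}. Contour integrals and Faber polynomials
are established tools for GMRES \cite{Embree,BGT}. The multiplicative estimate
rests on a weighted form of Asplund's inequality for cyclically monotone
matrices \cite{Asplund}.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\mathbb{R}^d)$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. Functions on
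$\Omega$ are extended by zero. Real spaces are complexified, and forms are
linear in the first argument and antilinear in the second. For $0\le\phi<\pi$,
set
\[
S_\phi=\{\rho e^{\ii\psi}:\rho\ge0,\ |\psi|\le\phi\},\qquad
D_\phi=\{\zeta\in S_\phi:|\zeta|\le1\}.
\]
In statements on the model problem, $C$ and the constants in $\lesssim$ and
$\approx$ may depend on $\Omega$, $\alpha$, the ellipticity constant $\mu_0$,
the shape constants of the meshes and subdomains, and the number $J^C$ of
colors. They do not depend on $h,H,\delta,b,c$, on the number of subdomains, or
otherwise on $M$.

Section \ref{sec2} describes the model problem, and section \ref{sec3} the
preconditioners. The convergence estimates are proved in section \ref{sec4},
and the examples on sharpness are given in section \ref{sec5}.

\section{The model problem and its discretization}\label{sec2}

\subsection{The model problem}

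Let $\Omega\subset\mathbb{R}^d$ be a bounded polyhedral Lipschitz domain, and
let $\mathcal F$ be the unitary Fourier transform. For $z\in S^{d-1}$ and
$\mu>0$, the Riemann-Liouville derivative $D_z^\mu$ along $z$ is given by
\cite{ER}
\[
\mathcal F(D_z^\mu v)(\xi)=(\ii\,\xi\cdot z)^\mu\mathcal Fv(\xi),
\]
with the principal branch of the power. We consider (\ref{eq:sfpde}) with $u=0$
outside $\Omega$ and with constants $b\in\mathbb{R}^d$, $c\ge0$. The
probability measure $M$ may be singular and need not be even. We only assume
that
\begin{equation}\label{eq:ell}
\int_{S^{d-1}}|\xi\cdot z|^{2\alpha}dM(z)\ge\mu_0|\xi|^{2\alpha},
\qquad\xi\in\mathbb{R}^d,
\end{equation}
for some $\mu_0>0$.

By the case $\alpha=1$ we shall mean the Dirichlet problem for
\begin{equation}\label{eq:second}
-\nabla\cdot(\mathcal A\nabla u)+b\cdot\nabla u+cu=f .
\end{equation}
Here $\mathcal A(x)$ is a real measurable matrix, not necessarily symmetric,
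with $|\mathcal A\xi|\le|\xi|$ and $\xi\cdot\mathcal A\xi\ge\mu_0|\xi|^2$ for
$\xi\in\mathbb{R}^d$. The real field $b(x)$ is bounded and divergence free, and
$c\ge0$ is constant. A small diffusion coefficient in either problem is covered
by dividing the equation by it.

\subsection{The variational formulation and finite element discretization}

\begin{definition}
A form $B$ on a space $V$ is \emph{coercive} if $\|v\|_A^2:=\re B(v,v)>0$ for
$v\ne0$. It \emph{has angle} $\theta\in[0,\pi/2)$ if, in addition,
$B(v,v)\in S_\theta$ for all $v$.
\end{definition}

The norm $\|\cdot\|_A$ comes from the inner product
$(u,v)_A=\frac12\bigl(B(u,v)+\overline{B(v,u)}\bigr)$. If $B$ has angle
$\theta$, then $B(u,v)=((I+\ii L)u,v)_A$ with $L$ self-adjoint and
$\|L\|_A\le\tan\theta$. Therefore
\begin{equation}\label{eq:sec}
|B(u,v)|\le\sec\theta\,\|u\|_A\|v\|_A .
\end{equation}
A form with coercivity constant $c_0$ and continuity constant $c_1$ in some
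norm has angle $\arccos(c_0/c_1)$.

For $\alpha<1$, the form of (\ref{eq:sfpde}) on $H_0^\alpha(\Omega)$ is
\cite{ER}
\begin{gather*}
B(u,v)=B_0(u,v)+(b\cdot\nabla u,v),\\
B_0(u,v)=-\int_{S^{d-1}}(D_z^\alpha u,D_{-z}^\alpha v)\,dM(z)+c(u,v),
\end{gather*}
where the convection term is a duality pairing. For $\alpha=1$ we take
$B_0(u,v)=(\mathcal A\nabla u,\nabla v)+c(u,v)$. Put
$|v|_\mu=\|\,|\xi|^\mu\mathcal Fv\|$. For $\alpha<1$, $|v|_\alpha^2$ is a
constant multiple of
\begin{equation}\label{eq:slob}
\int_{\mathbb{R}^d}\int_{\mathbb{R}^d}
\frac{|v(x)-v(y)|^2}{|x-y|^{d+2\alpha}}\,dx\,dy .
\end{equation}

\begin{lemma}\label{le:form}
For $1/2<\alpha\le1$ and $u,v\in H_0^\alpha(\Omega)$,
\begin{equation}\label{eq:equiv}
\|v\|_A^2\approx|v|_\alpha^2+c\|v\|^2,\qquad
|B_0(u,v)|\lesssim\|u\|_A\|v\|_A .
\end{equation}
If $\alpha<1$, then $B_0$ has angle $\pi(1-\alpha)$, and for some $C_\alpha>0$,
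\begin{equation}\label{eq:jump}
\|v\|_A^2=C_\alpha\int_{S^{d-1}}\int_0^\infty
\frac{\|v(\cdot+tz)-v\|^2}{t^{1+2\alpha}}\,dt\,dM(z)+c\|v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\re(b\cdot\nabla v,v)=0$, and the case $\alpha=1$ is then clear. Let
$\alpha<1$ and $\theta=\pi(1-\alpha)$. By Plancherel's theorem,
$B_0(u,v)=\int\sigma\,\mathcal Fu\,\overline{\mathcal Fv}\,d\xi$ with
\[
\sigma(\xi)=c-\int(\ii\,\xi\cdot z)^{2\alpha}dM(z)
=c+\int|\xi\cdot z|^{2\alpha}
e^{-\ii\theta\operatorname{sgn}(\xi\cdot z)}dM(z).
\]
Since $S_\theta$ is a convex cone, $\sigma(\xi)$ and $B_0(v,v)$ belong to it.
Moreover $\re\sigma=c+\cos\theta\int|\xi\cdot z|^{2\alpha}dM$. So
(\ref{eq:equiv}) follows from (\ref{eq:ell}) and (\ref{eq:sec}). Finally,
$\int_0^\infty|e^{\ii t\xi\cdot z}-1|^2t^{-1-2\alpha}dt$ is a constant multiple
of $|\xi\cdot z|^{2\alpha}$, which gives (\ref{eq:jump}).
\end{proof}

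Let $\Gamma_H=\{\Omega_i\}_{i=1}^J$ be a triangulation of $\Omega$ and
$\Gamma_h$ a refinement of it. Both are conforming, shape regular and
quasi-uniform, with mesh sizes $H$ and $h$. Let
$V_H\subset V_h\subset H_0^1(\Omega)$ be the piecewise linear spaces. The
discrete problem is to find $u_h\in V_h$ with
\begin{equation}\label{eq:fem}
B(u_h,v)=(f,v),\qquad\forall v\in V_h .
\end{equation}
If $M$ is replaced by a positive quadrature rule, as in \cite{JX}, the results
below apply as long as the rule satisfies (\ref{eq:ell}).

\section{Two-level Schwarz preconditioners}\label{sec3}

We use a decomposition of the kind considered in \cite{JX}. Let
$h\lesssim\delta\le H$. Each subdomain $\Omega_i'$ is the interior of a union of
closed elements of $\Gamma_h$, and
\[
\{x\in\Omega:\dist(x,\Omega_i)<\delta\}\subset\Omega_i',\qquad
\operatorname{diam}\Omega_i'\lesssim H .
\]
The indices $1,\dots,J$ are divided into color classes $I_1,\dots,I_{J^C}$, and
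subdomains of the same color are disjoint. Set $V_0=V_H$ and
\[
V_i=\{v\in V_h:v=0\hbox{ outside }\Omega_i'\},\qquad i=1,\dots,J .
\]
Let $A$ and $A_i$ represent $B$ on $V_h$ and $V_i$ with respect to
$(\cdot,\cdot)$, and let $Q_i$ be the $L^2$ projector onto $V_i$. Define
$P_i:V_h\to V_i$ by
\begin{equation}\label{eq:Pi}
B(P_iv,w)=B(v,w),\qquad\forall w\in V_i .
\end{equation}
These projectors are oblique. The additive preconditioner and the
preconditioned operator are
\[
B_h=\sum_{i=0}^JA_i^{-1}Q_i,\qquad P_h=B_hA=\sum_{i=0}^JP_i .
\]
The multiplicative method has $m=J^C+1$ stages, each of which is carried out in
parallel:
\begin{equation}\label{eq:stages}
T_1=\omega P_0,\qquad T_{k+1}=\frac\omega2\sum_{j\in I_k}P_j,\quad
k=1,\dots,J^C .
\end{equation}
Its preconditioned operator is $I-E_h$, where $E_h=(I-T_m)\cdots(I-T_1)$. The
factor $1/2$ accounts for the nonlocal coupling between disjoint subdomains.

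\begin{definition}
For an operator $P$, let $N(P)\le\infty$ be the least degree of a real
polynomial $p$ with $p(0)=1$ and $\|p(P)\|_A\le1/2$.
\end{definition}

The $n$th residual $r_n$ of GMRES for $P$, in the inner product
$(\cdot,\cdot)_A$, minimizes $\|p(P)r_0\|_A$ over the polynomials of degree at
most $n$ with $p(0)=1$. Taking powers of the polynomial in the definition, we
get
\begin{equation}\label{eq:gmres}
\|r_n\|_A\le2^{-\lfloor n/N(P)\rfloor}\|r_0\|_A .
\end{equation}
Also, restarted GMRES with cycle length at least $N(P)$ halves the residual in
each cycle. So it suffices to estimate $N(P)$.

\begin{remark}
The same polynomials apply to GMRES in the Euclidean norm of the nodal values.
Since $(1+c)\|v\|^2\lesssim\|v\|_A^2\lesssim(h^{-2\alpha}+c)\|v\|^2$ on $V_h$,
the right side of (\ref{eq:gmres}) is then multiplied by $Ch^{-\alpha}$.
\end{remark}

\section{Convergence rate estimate}\label{sec4}

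In the first four subsections, $V$ is any finite dimensional space with a
coercive form $B$. We return to the model problem in the last one.

\subsection{A polynomial estimate}

We shall use the elementary inequality
\begin{equation}\label{eq:geom}
\dist(a+S_\phi,\ \mathbb{C}\setminus S_\phi)\ge a\sin\phi,
\qquad a>0,\quad0<\phi<\pi .
\end{equation}
For $\phi\le\pi/2$ it holds because the convex cone $S_\phi$ contains the disc
of radius $a\sin\phi$ about $a$. For $\phi>\pi/2$ one argues in the same way
with the complementary cone and the point $-a$.

\begin{lemma}\label{le:poly}
Let $0<\phi<\pi$ and $G\ge1$. Suppose that $\|P\|_A\le\Lambda$,
$\|P^{-1}\|_A\le1/\lambda$, and that $\zeta-P$ is invertible with
\begin{equation}\label{eq:res}
\|(\zeta-P)^{-1}\|_A\le\frac{G}{\dist(\zeta,S_\phi)},\qquad
\forall\zeta\notin S_\phi .
\end{equation}
Then $N(P)\le C(\phi,G)\,(\Lambda/\lambda)^{\pi/(2\pi-2\phi)}$.
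\end{lemma}

\begin{proof}
Put $\tau=\lambda/3$ and $r(\zeta)=\tau/(\zeta+\tau)$. Then $r(0)=1$ and
$\|r(P)\|_A\le\tau/(\lambda-\tau)=1/2$. We shall approximate $r^2$ by a
polynomial on
\[
D=-\tau/2+3\Lambda D_\phi .
\]
This set contains $0$ and the spectrum of $P$ in its interior, and
$-\tau\notin D$.

On $\partial D$ we have
\begin{equation}\label{eq:p1}
\|(\zeta-P)^{-1}\|_A\le\frac{2G}{\tau\sin\phi}.
\end{equation}
On the two segments this follows from (\ref{eq:geom}) and (\ref{eq:res}). On
the arc $|\zeta|\ge2\Lambda$, so the norm is at most $1/\Lambda$. For
$\zeta=-\tau/2+\rho e^{\ii\psi}\in D$ we have
$|\zeta+\tau|\ge(\rho+\tau/2)\cos(\phi/2)$. Since $\tau\le\Lambda/3$, this gives
\begin{equation}\label{eq:p2}
\int_{\partial D}|r(\zeta)|^2|d\zeta|
\le\frac{1}{\cos^2(\phi/2)}\Bigl(4\tau+\frac{2\pi\tau^2}{3\Lambda}\Bigr)
\le\frac{5\tau}{\cos^2(\phi/2)} .
\end{equation}

Let $\eta=\sin\phi\cos^2(\phi/2)/(40G)$. By Lemma \ref{le:faber} in the
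Appendix, with $t=\lambda/(18\Lambda)$, there is a real polynomial $q$ such that
\[
q(-\tau)=1,\qquad\max_D|q|\le\eta,\qquad
\deg q\le C(\phi,G)(\Lambda/\lambda)^{\pi/(2\pi-2\phi)} .
\]
Then $p_1=r^2(1-q)^2$ is a real polynomial of degree less than $2\deg q$, and
$|p_1-r^2|\le3\eta|r|^2$ on $D$. By Cauchy's formula, (\ref{eq:p1}) and
(\ref{eq:p2}),
\[
\|p_1(P)-r(P)^2\|_A\le\frac{3\eta}{2\pi}\cdot\frac{5\tau}{\cos^2(\phi/2)}
\cdot\frac{2G}{\tau\sin\phi}\le\frac18 .
\]
Hence $\|p_1(P)\|_A\le3/8$. As $p_1(0)\ge(1-\eta)^2>3/4$, the polynomial
$p=p_1/p_1(0)$ satisfies $\|p(P)\|_A\le1/2$.
\end{proof}

\subsection{The additive method}

We work with the hypotheses of the fictitious space lemma \cite{Nep}, so that
inexact solvers are included. Let $B$ have angle $\theta$. Let $\tilde V$ be a
second finite dimensional space with a form $\tilde B$ of angle $\tilde\theta$,
and write $\|y\|_*^2=\re\tilde B(y,y)$. Let $R:\tilde V\to V$ be linear, and
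assume that for some $0<\lambda\le\Lambda$:
\begin{enumerate}
\item[(F1)] $\|Ry\|_A^2\le\Lambda\|y\|_*^2$ for all $y\in\tilde V$;
\item[(F2)] each $v\in V$ can be written as $v=Ry$ with
$\lambda\|y\|_*^2\le\|v\|_A^2$.
\end{enumerate}
Both conditions involve only the symmetric parts. Define
$\tilde P:V\to\tilde V$ and $P:V\to V$ by
\begin{equation}\label{eq:Pt}
\tilde B(\tilde Pu,y)=B(u,Ry)\quad\forall y\in\tilde V,\qquad P=R\tilde P .
\end{equation}

\begin{lemma}\label{le:res}
Under (F1) and (F2),
\[
\|P\|_A\le\Lambda\sec\theta,\qquad
\|P^{-1}\|_A\le\lambda^{-1}\sec\theta\sec^2\tilde\theta,
\]
and (\ref{eq:res}) holds with $\phi=\theta+\tilde\theta$ and $G=\sec\theta$.
\end{lemma}

\begin{proof}
Taking $y=\tilde Pu$ in (\ref{eq:Pt}), we obtain
\begin{equation}\label{eq:key}
B(u,Pu)=\tilde B(\tilde Pu,\tilde Pu).
\end{equation}
By (F1), (\ref{eq:key}) and (\ref{eq:sec}),
\begin{equation}\label{eq:two}
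\Lambda^{-1}\|Pu\|_A^2\le\|\tilde Pu\|_*^2\le\sec\theta\,\|u\|_A\|Pu\|_A ,
\end{equation}
which is the first bound. With $u=Ry$ as in (F2),
\[
\|u\|_A^2=\re\tilde B(\tilde Pu,y)
\le\lambda^{-1/2}\sec\tilde\theta\,\|\tilde Pu\|_*\|u\|_A .
\]
Together with (\ref{eq:two}), this gives the second bound.

Let $u\ne0$. By (\ref{eq:key}), the number $\sigma=B(u,Pu)/B(u,u)$ is a
quotient of an element of $S_{\tilde\theta}$ by an element of $S_\theta$. So
$\sigma\in S_\phi$, and
\[
\dist(\zeta,S_\phi)\|u\|_A^2\le|\sigma-\bar\zeta|\,|B(u,u)|
=|B(u,(P-\zeta)u)|\le\sec\theta\,\|u\|_A\|(P-\zeta)u\|_A .
\]
This is (\ref{eq:res}).
\end{proof}

\begin{theorem}\label{th:add}
Under (F1) and (F2), with $\theta+\tilde\theta>0$,
\[
N(P)\le C(\theta,\tilde\theta)\,
(\Lambda/\lambda)^{\pi/(2\pi-2\theta-2\tilde\theta)} .
\]
In particular, let $B$ have angle $\theta\in(0,\pi/2)$, let $V=\sum_iV_i$ be any
space decomposition, and define $P_i$ by (\ref{eq:Pi}). Let $\kappa$ be the
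condition number of the sum of the $(\cdot,\cdot)_A$-orthogonal projectors onto
the $V_i$. Then
\begin{equation}\label{eq:main}
N\Bigl(\sum_iP_i\Bigr)\le C(\theta)\,\kappa^{\pi/(2\pi-4\theta)} .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{le:poly} and \ref{le:res}, since
$\theta+\tilde\theta<\pi$. For the second, take $\tilde V=\prod_iV_i$,
$\tilde B(x,y)=\sum_iB(x_i,y_i)$ and $Ry=\sum_iy_i$. Then $\tilde\theta=\theta$
and $P=\sum_iP_i$. The sum of the orthogonal projectors is $RR^*$, and its
extreme eigenvalues are the best constants in (F1) and (F2).
\end{proof}

\begin{remark}
The hypotheses of \cite{ABV} are that the stiffness matrix is coercive and
bounded with respect to a symmetric matrix, and that the Schwarz method for the
latter is well conditioned. They bound $\theta$ and $\kappa$. So
(\ref{eq:main}) supplies the GMRES estimate for the nonsymmetric preconditioner
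of that paper.
\end{remark}

\begin{remark}
The hybrid method is included as well. Replace $V$ by $\ker P_0$, and take
$\tilde V=\prod_{i\ge1}V_i$ and $Ry=(I-P_0)\sum_{i\ge1}y_i$. Then
$P=(I-P_0)\sum_{i\ge1}P_i$. Condition (F2) keeps its constant, and $\Lambda$ is
multiplied by at most $\|I-P_0\|_A^2\le\sec^2\theta$.
\end{remark}

\subsection{Forms with a large coarse part}

For strong convection the angle of $B$ tends to $\pi/2$, even when diffusion and
convection are comparable on each subdomain. We now drop the bound on the angle.
Let $V=\sum_{i=0}^JV_i$ and $P=\sum_{i=0}^JP_i$. Assume that for some $K\ge1$
and $0<\lambda\le1$:
\begin{enumerate}
\item[(K1)] $|B(u,\sum_{i\ge1}v_i)|\le
K\|u\|_A(\sum_{i\ge1}\|v_i\|_A^2)^{1/2}$ for all $u\in V$, $v_i\in V_i$;
\item[(K2)] for each $v\in V$ there is $v_0\in V_0$ such that
$|B(u,v-v_0)|\le K\|u\|_A\|v\|_A$ for all $u\in V$;
\item[(K3)] each $v\in V$ can be written as $v=\sum_{i\ge0}v_i$, $v_i\in V_i$,
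with $\lambda\sum_{i\ge1}\|v_i\|_A^2\le\|v\|_A^2$.
\end{enumerate}
No upper bound is imposed on the skew-symmetric part of $B$ on
$V_0\times V_0$.

\begin{lemma}\label{le:pe}
Under (K1)--(K3), if $s\in\mathbb{C}$ and $|\im s|\le\re s/(10K)$, then
\[
(\lambda+|s|)\|u\|_A^2\le27K^2\,|B(u,(P+\bar s)u)|,\qquad\forall u\in V .
\]
\end{lemma}

\begin{proof}
Put $u_i=P_iu$, $w=u-u_0$ and $X^2=\sum_{i\ge0}\|u_i\|_A^2$. Note that
$B(w,\cdot)$ vanishes on $V_0$. Decompose $w=\sum_{i\ge0}w_i$ by (K3). Then by
(K1),
\[
\|w\|_A^2=\re\sum_{i\ge1}B(u_i,w_i)-\re B\Bigl(u_0,\sum_{i\ge1}w_i\Bigr)
\le2KX\lambda^{-1/2}\|w\|_A .
\]
Hence
\begin{equation}\label{eq:X}
\|u\|_A\le3K\lambda^{-1/2}X .
\end{equation}
By (K2) applied to $v=u$, we have $|B(w,u)|\le K\|w\|_A\|u\|_A$. Since
$B(u,w)=2(u,w)_A-\overline{B(w,u)}$, it follows that
$|B(u,w)|\le3K\|u\|_A(\|u\|_A+\|u_0\|_A)$. Let $\beta=\sum_{i\ge1}B(u_i,u_i)$.
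By (K1), $|\beta|\le KX^2$. Therefore
\begin{equation}\label{eq:err}
|\beta|+|B(u,w)|\le5K(X^2+\|u\|_A^2).
\end{equation}

Let $t=|s|$. From $B(u,u_i)=B(u_i,u_i)$ we get
\[
(1+\bar s)B(u,(P+\bar s)u)
=(1+\bar s)\beta+|1+s|^2B(u_0,u_0)+(s+t^2)B(u,w).
\]
The coefficient of $B(u_0,u_0)$ is real, so $\im B(u_0,u_0)$ drops out when we
take real parts. Now $\re\beta=X^2-\|u_0\|_A^2$ and
$\re B(u,w)=\|u\|_A^2-\|u_0\|_A^2$. Thus the real part of the right side is at
least
\begin{align*}
&(1+\re s)X^2+(\re s+t^2)\|u\|_A^2-|\im s|\,(|\beta|+|B(u,w)|)\\
&\qquad\ge(1+\tfrac12\re s)X^2+(\tfrac12\re s+t^2)\|u\|_A^2
\ge\tfrac13(1+t)(X^2+t\|u\|_A^2),
\end{align*}
where we have used (\ref{eq:err}) and $\re s\ge2t/3$. Consequently
$X^2+t\|u\|_A^2\le3|B(u,(P+\bar s)u)|$, and the lemma follows from
(\ref{eq:X}).
\end{proof}

\begin{theorem}\label{th:pe}
Under (K1)--(K3), $N(P)\le C(K)\,\lambda^{-16K}$.
\end{theorem}

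\begin{proof}
Let $P'=\sum_{i\ge1}P_i$. Since
$\sum_{i\ge1}\|P_iv\|_A^2=\re B(v,P'v)$, (K1) shows that this sum is at most
$K^2\|v\|_A^2$. Using (K1) again,
\begin{equation}\label{eq:Pp}
|B(u,P'v)|\le K^2\|u\|_A\|v\|_A .
\end{equation}
In particular $\|P'\|_A\le K^2$. For $w=v-P_0v$ and $v_0$ as in (K2), we have
$\|w\|_A^2=\re B(w,v-v_0)\le K\|w\|_A\|v\|_A$. So $\|P_0\|_A\le2K$ and
$\|P\|_A\le3K^2$.

Let $s$ be as in Lemma \ref{le:pe}, $v\in V$ and $g=(P+\bar s)v$. Choose
$g_0\in V_0$ for $g$ by (K2). Testing (K2) with $g-g_0$ gives
$\|g_0\|_A\le2K\|g\|_A$. Put $u=v-g_0/(1+\bar s)$. As $P_0g_0=g_0$,
\[
(P+\bar s)u=g-g_0-(1+\bar s)^{-1}P'g_0 .
\]
By (K2) and (\ref{eq:Pp}), $|B(u,(P+\bar s)u)|\le3K^3\|u\|_A\|g\|_A$. Lemma
\ref{le:pe} and the inequality $|1+\bar s|\ge(\lambda+|s|)/2$ now give
\[
\|v\|_A\le\|u\|_A+\frac{\|g_0\|_A}{|1+\bar s|}
\le\frac{85K^5}{\lambda+|s|}\|g\|_A .
\]
Hence $\|P^{-1}\|_A\le85K^5/\lambda$, and (\ref{eq:res}) holds with $G=85K^5$
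and $\phi=\pi-\arctan(1/(10K))$. For this angle $\pi/(2\pi-2\phi)\le16K$, and
Lemma \ref{le:poly} completes the proof.
\end{proof}

\subsection{The multiplicative method}

Let $B$ have angle $\theta$, let $m\ge2$, and set
\begin{equation}\label{eq:om}
\omega_*=\frac{2}{1+\tan\theta\cot(\pi/m)} .
\end{equation}
For $\rho=\omega=1$, the next lemma contains the fact that a matrix of angle
$\theta<\pi/m$ is $m$-cyclically monotone \cite{Asplund}.

\begin{lemma}\label{le:cyc}
Let $0<\omega<\omega_*$, $\eta=1/\omega-1/\omega_*$ and $\rho\ge1$. Let
$y_0,\dots,y_m\in V$ with $y_m=y_0$, and put $x_k=y_{k-1}-\rho y_k$. Then
\[
\sum_{k=1}^m\Bigl(\frac1\omega\|x_k\|_A^2-\re B(y_{k-1},x_k)\Bigr)
\ge\eta\sum_{k=1}^m\|x_k\|_A^2+(\rho-1)\sum_{k=1}^m\|y_k\|_A^2 .
\]
\end{lemma}

\begin{proof}
Under the discrete Fourier transform in $k$, both sides split into sums over
the modes. So we may assume that $y_k=e^{\ii k\beta}y$ with $\|y\|_A=1$ and
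$\beta\in(2\pi/m)\mathbb{Z}$. For these $\beta$,
$|\sin\beta|\le\cot(\pi/m)(1-\cos\beta)$. We have
$\|x_k\|_A^2=(\rho-1)^2+2\rho(1-\cos\beta)$, and
\begin{align*}
\re B(y_{k-1},x_k)&=\re\bigl((1-\rho e^{-\ii\beta})B(y,y)\bigr)
\le1-\rho\cos\beta+\rho\tan\theta\,|\sin\beta|\\
&\le1-\rho+\frac{2\rho(1-\cos\beta)}{\omega_*}
\le1-\rho+\frac{\|x_k\|_A^2}{\omega_*}.
\end{align*}
Summing over $k$ proves the lemma.
\end{proof}

For $k=1,\dots,m$, let $\tilde V_k$ be a finite dimensional space with a form
$\tilde B_k$ of angle $\theta$ and the associated norm $\|\cdot\|_k$. Let
$R_k:\tilde V_k\to V$ be linear, and define $\tilde T_k$ and
$T_k=R_k\tilde T_k$ as in (\ref{eq:Pt}). Assume that for some $\omega>0$ and
$0<\lambda\le1$:
\begin{enumerate}
\item[(M1)] $\|R_ky\|_A^2\le\omega\|y\|_k^2$ for all $y\in\tilde V_k$ and all
$k$;
\item[(M2)] each $v\in V$ can be written as $v=\sum_kR_k\tilde v_k$ with
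$\lambda\sum_k\|\tilde v_k\|_k^2\le\|v\|_A^2$.
\end{enumerate}
For example, $\tilde V_k=V_k\subset V$ and $\tilde B_k=B/\omega$ give
$T_k=\omega P_k$. Put $E=(I-T_m)\cdots(I-T_1)$.

\begin{theorem}\label{th:mult}
If (M1) and (M2) hold with $\omega<\omega_*$, then
$N(I-E)\le C\lambda^{-\gamma}$, where $C$ and $\gamma$ depend only on $\theta$,
$m$ and $\omega$. For $\omega=1$ the condition $\omega<\omega_*$ reads
$\theta<\pi/m$.
\end{theorem}

\begin{proof}
In this proof all constants depend only on $\theta,m,\omega$. Write $P=I-E$.
For $u\in V$ put $u_0=u$, $w_k=T_ku_{k-1}$ and $u_k=u_{k-1}-w_k$. By (M1) and
(\ref{eq:key}),
\begin{equation}\label{eq:step}
\frac1\omega\|w_k\|_A^2\le\|\tilde T_ku_{k-1}\|_k^2=\re B(u_{k-1},w_k).
\end{equation}
Hence $\|T_k\|_A\le2\sec\theta$. So $\|u_k\|_A+\|w_k\|_A\le C\|u\|_A$ and
$\|P\|_A\le C_0$.

Let $0\le t\le2C_0$ and $g=(P+t)u$. Then $u_m=(1+t)u-g$ and
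$\|g\|_A\le C\|u\|_A$. We apply Lemma \ref{le:cyc} with $\rho=(1+t)^{1/m}$,
$y_k=\rho^{-k}u_k$ for $k<m$, and $y_m=u$. Then
\[
x_k=\rho^{1-k}w_k\quad(k<m),\qquad x_m=\rho^{1-m}(w_m-g).
\]
By (\ref{eq:step}), the terms with $k<m$ on the left side in Lemma \ref{le:cyc}
are nonpositive, and the last one is at most $C\|u\|_A\|g\|_A$. Thus
\begin{equation}\label{eq:m1}
\eta\sum_k\|x_k\|_A^2+(\rho-1)\|u\|_A^2\le C\|u\|_A\|g\|_A .
\end{equation}
Since $\rho-1\ge t/C$, we obtain, for some $C_1\ge2$,
\[
\|(P+t)^{-1}\|_A\le C_1/t,\qquad t>0;
\]
for $t>2C_0$ this follows from $\|P\|_A\le C_0$. If $\zeta=-te^{\ii\psi}$ with
$|\psi|\le1/(2C_1)$, a Neumann series gives $\|(\zeta-P)^{-1}\|_A\le2C_1/t$. So
(\ref{eq:res}) holds with $\phi=\pi-1/(2C_1)$ and $G=2C_1$.

It remains to bound $P^{-1}$. Let $t=0$, so that $g=\sum_kw_k$. By
(\ref{eq:m1}), $\sum_k\|w_k\|_A^2\le C\|u\|_A\|g\|_A$. The same bound then holds
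for each $\|u-u_{k-1}\|_A^2$. By (\ref{eq:step}),
\[
\sum_k\|\tilde T_ku_{k-1}\|_k^2
=\re B(u,g)-\re\sum_kB(u-u_{k-1},w_k)\le C\|u\|_A\|g\|_A .
\]
Write $u=\sum_kR_k\tilde v_k$ as in (M2). Then
\begin{align*}
\|u\|_A^2&=\re\sum_k\Bigl(\tilde B_k(\tilde T_ku_{k-1},\tilde v_k)
+B(u-u_{k-1},R_k\tilde v_k)\Bigr)\\
&\le C(\|u\|_A\|g\|_A)^{1/2}\lambda^{-1/2}\|u\|_A .
\end{align*}
Hence $\|P^{-1}\|_A\le C/\lambda$, and the theorem follows from Lemma
\ref{le:poly}.
\end{proof}

\subsection{Estimates for the model problem}

We now verify the above hypotheses in the setting of sections \ref{sec2} and
\ref{sec3}, for $1/2<\alpha\le1$. The first lemma is standard for fractional
Sobolev norms.

\begin{lemma}\label{le:upper}
For $v_i\in V_i$ and each color $k$,
\begin{gather}
\Bigl\|\sum_{j\in I_k}v_j\Bigr\|_A^2\le2\sum_{j\in I_k}\|v_j\|_A^2,\qquad
\Bigl\|\sum_{i=0}^Jv_i\Bigr\|_A^2\le(2J^C+1)\sum_{i=0}^J\|v_i\|_A^2,
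\label{eq:up}\\
\Bigl\|\sum_{i=1}^Jv_i\Bigr\|^2\lesssim H^{2\alpha}\sum_{i=1}^J\|v_i\|_A^2 .
\label{eq:poin}
\end{gather}
\end{lemma}

\begin{proof}
For two points $x,y$, at most two of the numbers $v_j(x)-v_j(y)$, $j\in I_k$,
are nonzero. So the first inequality follows from (\ref{eq:jump}) if
$\alpha<1$. It is clear if $\alpha=1$. The second follows from it by the
Cauchy-Schwarz inequality. For $i\ge1$ we have
$\|v_i\|\lesssim H^\alpha|v_i|_\alpha$. If $\alpha=1$ this is Friedrichs'
inequality. If $\alpha<1$, restrict (\ref{eq:slob}) to $x\in\Omega_i'$ and
$|x-y|>\operatorname{diam}\Omega_i'$. Each point lies in at most $J^C$
subdomains, and so (\ref{eq:poin}) holds.
\end{proof}

The projector $Q_0$ is a contraction in $L^2(\Omega)$, and
$\|v-Q_0v\|+H|Q_0v|_1\lesssim H|v|_1$ on $H_0^1(\Omega)$ \cite{BX}. By
interpolation between these two spaces (see \cite{McLean}),
\begin{equation}\label{eq:Q0}
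|Q_0v|_\alpha+H^{-\alpha}\|v-Q_0v\|\lesssim|v|_\alpha,\qquad
v\in H_0^\alpha(\Omega).
\end{equation}
The next proof adapts the boundary layer argument of Dryja and Widlund
\cite{DW}, who treated $\alpha=1$.

\begin{lemma}\label{le:stable}
Each $v\in V_h$ has a decomposition $v=\sum_{i=0}^Jv_i$, $v_i\in V_i$, with
\[
\sum_{i=0}^J\|v_i\|_A^2\lesssim(H/\delta)^{2\alpha-1}\|v\|_A^2 .
\]
\end{lemma}

\begin{proof}
Put $v_0=Q_0v$ and $w=v-v_0$. Let $\varrho(x)$ be the distance from $x$ to
$\bigcup_i\partial\Omega_i$, and let $\Sigma_t=\{x\in\Omega:\varrho(x)<t\}$. If
$t$ is at most half the inradius of $\Omega_i$, then
$\{x\in\Omega_i:\varrho(x)=t\}$ bounds a simplex similar to $\Omega_i$ and of
comparable size. Since $\alpha>1/2$, the scaled trace theorem bounds the
integral of $|w|^2$ over this set by
$C(H^{-1}\|w\|_{\Omega_i}^2+H^{2\alpha-1}|w|_{H^\alpha(\Omega_i)}^2)$. We
integrate in $t$, sum over $i$ and use (\ref{eq:Q0}) to get
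\begin{equation}\label{eq:layer}
\|w\|_{\Sigma_t}^2\lesssim tH^{2\alpha-1}|v|_\alpha^2,\qquad t>0 .
\end{equation}
For $t\gtrsim H$ this follows directly from (\ref{eq:Q0}).

For $i\ge1$ define on $\mathbb{R}^d$
\[
g_i(x)=\max\{0,1-\dist(x,\Omega_i)/\delta\},\qquad
\chi_i=\frac{g_i}{\max\{1,\sum_jg_j\}} .
\]
At each point a bounded number of the $\chi_i$ are nonzero, and
$|\nabla\chi_i|\lesssim1/\delta$. Their sum is at most $1$ and equals $1$ on
$\bar\Omega$. All of them are constant on each set
$\Omega_j\setminus\Sigma_\delta$. Let $v_i=I^h(\chi_iw)$, where $I^h$ is nodal
interpolation on $\Gamma_h$. Then $v_i\in V_i$ and $\sum_{i\ge1}v_i=w$.
Comparing nodal values, we see that $\sum_{i\ge0}\|v_i\|^2\lesssim\|v\|^2$. By
(\ref{eq:equiv}) and (\ref{eq:Q0}), it remains to estimate
$\sum_{i\ge1}|v_i|_\alpha^2$.

We first show that
\begin{equation}\label{eq:prod}
\sum_i|\chi_iw|_\alpha^2\lesssim|w|_\alpha^2
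+\int_\Omega\frac{|w|^2}{(\delta+\varrho)^{2\alpha}}\,dx .
\end{equation}
For $\alpha=1$ this is the product rule. For $\alpha<1$, insert
\[
(\chi_iw)(x)-(\chi_iw)(y)=\chi_i(y)(w(x)-w(y))+(\chi_i(x)-\chi_i(y))w(x)
\]
into (\ref{eq:slob}). For $x\in\Omega$ the sum $\sum_i|\chi_i(x)-\chi_i(y)|^2$
is at most $C\min\{1,|x-y|^2/\delta^2\}$. It vanishes if $\varrho(x)\ge2\delta$
and $|x-y|\le\varrho(x)/2$. So its integral against $|x-y|^{-d-2\alpha}dy$ is at
most $C(\delta+\varrho(x))^{-2\alpha}$, and (\ref{eq:prod}) follows. By
(\ref{eq:layer}), the last term of (\ref{eq:prod}) equals
\[
2\alpha\int_0^\infty\frac{\|w\|_{\Sigma_t}^2}{(\delta+t)^{2\alpha+1}}\,dt
\lesssim(H/\delta)^{2\alpha-1}|v|_\alpha^2 .
\]

Next consider $e_i=v_i-\chi_iw\in H_0^1(\Omega)$. On an element
$\tau\in\Gamma_h$, $e_i$ does not change when a constant is subtracted from
$\chi_i$. So inverse estimates give
$\|e_i\|_\tau+h\|\nabla e_i\|_\tau\lesssim(h/\delta)\|w\|_\tau$, and $e_i=0$ on
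$\tau$ unless $\tau$ meets $\Sigma_\delta$. At most $J^C$ of the $e_i$ are
nonzero on $\tau$. Since $(h|\xi|)^{2\alpha}\le1+(h|\xi|)^2$ and
$h\lesssim\delta$, (\ref{eq:layer}) gives
\[
\sum_i|e_i|_\alpha^2\lesssim h^{2-2\alpha}\delta^{-2}\|w\|_{\Sigma_{C\delta}}^2
\lesssim(H/\delta)^{2\alpha-1}|v|_\alpha^2 .
\]
Combining this with (\ref{eq:prod}) and (\ref{eq:Q0}) proves the lemma.
\end{proof}

Define the P\'eclet number of the coarse mesh by
$\Pe=\|b\|_{L^\infty}H^{2\alpha-1}$.

\begin{lemma}\label{le:K}
Conditions (K1) and (K2) hold with $K=C(1+\Pe)$.
\end{lemma}

\begin{proof}
We have $|(b\cdot\nabla u,w)|\le\|b\|_{L^\infty}|u|_\alpha|w|_{1-\alpha}$; for
$\alpha<1$ this follows from Plancherel's theorem. From
$(H|\xi|)^{1-\alpha}\le1+(H|\xi|)^\alpha$ we get
$|w|_{1-\alpha}\le H^{2\alpha-1}(|w|_\alpha+H^{-\alpha}\|w\|)$. By
(\ref{eq:equiv}),
\[
|B(u,w)|\lesssim(1+\Pe)\,\|u\|_A\,(\|w\|_A+H^{-\alpha}\|w\|).
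\]
For (K1), take $w=\sum_{i\ge1}v_i$ and use Lemma \ref{le:upper}. For (K2), take
$w=v-Q_0v$ and use (\ref{eq:Q0}) together with $\|w\|\le\|v\|$.
\end{proof}

\begin{theorem}\label{th:model}
The following estimates hold for all mesh sizes with $h\lesssim\delta\le H$.
\begin{enumerate}
\item[(a)] If $1/2<\alpha<1$ and $b=0$, then for every $M$ satisfying
(\ref{eq:ell}),
\[
N(P_h)\le C\sqrt{H/\delta}.
\]
\item[(b)] Let $1/2<\alpha\le1$, and let $\Pe_0\ge0$ be arbitrary. If
$\Pe\le\Pe_0$, then
\[
N(P_h)\le C(\Pe_0)\,(H/\delta)^{C(1+\Pe_0)} .
\]
\item[(c)] Let $1/2<\alpha<1$, $b=0$ and $0<\omega<\omega_*$, where $\omega_*$
is given by (\ref{eq:om}) with $\theta=\pi(1-\alpha)$ and $m=J^C+1$. Then
\[
N(I-E_h)\le C(\omega)\,(H/\delta)^{C(\omega)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{le:form}, $B$ has angle $\theta=\pi(1-\alpha)$, so the
exponent in (\ref{eq:main}) is $1/(2(2\alpha-1))$. By Lemmas \ref{le:upper} and
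\ref{le:stable}, $\kappa\lesssim(H/\delta)^{2\alpha-1}$. Now apply Theorem
\ref{th:add}.

(b) This follows from Theorem \ref{th:pe} and Lemmas \ref{le:stable} and
\ref{le:K}.

(c) Take $\tilde V_1=V_0$ with the form $B/\omega$, and
$\tilde V_{k+1}=\prod_{j\in I_k}V_j$ with the form
$(2/\omega)\sum_{j\in I_k}B(x_j,y_j)$. Let the $R_k$ be the summation maps. This
gives the operators (\ref{eq:stages}). Condition (M1) follows from
(\ref{eq:up}), and (M2) from Lemma \ref{le:stable}. Now apply Theorem
\ref{th:mult}.
\end{proof}

\begin{remark}
The constants are not uniform as $\alpha\to1/2$ or $\Pe_0\to\infty$. We do not
claim that the exponents in Theorem \ref{th:model} are sharp for the model
problem. The sharpness results below concern the general theorems.
\end{remark}

\section{Sharpness results}\label{sec5}

We give two examples, one for the additive method and one for the
multiplicative method.

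\begin{example}\label{ex:add}
Let $0<\rho\le1$, $|\psi|\le\theta$ and $w=\rho e^{2\ii\psi}$. On
$\mathbb{C}^2$ take
\[
B(x,y)=e^{-\ii\psi}x_1\bar y_1+e^{\ii\psi}x_2\bar y_2,\qquad
v_1=(1,\sqrt\rho),\quad v_2=(1,-\sqrt\rho),
\]
and $V_i=\mathbb{C}v_i$. The form has angle $\theta$, and
$\|x\|_A^2=|x|^2\cos\psi$. From $P_ix=B(x,v_i)v_i/B(v_i,v_i)$ we find
\[
P_1+P_2=\operatorname{diag}\Bigl(\frac2{1+w},\frac{2w}{1+w}\Bigr).
\]
The sum of the orthogonal projectors is obtained by putting $w=\rho$, and its
eigenvalues are $2/(1+\rho)$ and $2\rho/(1+\rho)$. If $\psi>\pi/4$ and $\rho$ is
small, the eigenvalues of $P_1+P_2$ have real parts of opposite signs. Then the
symmetric part of $P_1+P_2$ is indefinite in every inner product.
\end{example}

\begin{theorem}\label{th:sharp}
Let $0<\theta<\pi/2$, $\gamma=\pi/(2\pi-4\theta)$, $\kappa\ge4/\sin2\theta$ and
$n_0\ge1$. There exist a form of angle $\theta$, two subspaces whose symmetric
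Schwarz operator has condition number at most $\kappa$, and an initial residual
$r_0\ne0$, such that GMRES for $P=P_1+P_2$ satisfies
\[
\|r_n\|_A\ge\exp\bigl(-C(\theta)\,n\kappa^{-\gamma}\bigr)\|r_0\|_A,
\qquad n\le n_0 .
\]
In particular, (\ref{eq:main}) is sharp up to a factor depending on $\theta$.
\end{theorem}

\begin{proof}
Put $\phi=2\theta$, $w_0=1/(\kappa\sin\phi)\le1/4$ and
$Y=w_0+\frac12D_\phi$. By (\ref{eq:geom}), $Y\subset S_\phi$ and
$1/\kappa\le|w|\le3/4$ on $Y$. The set $Z=\{2w/(1+w):w\in Y\}$ is a closed
Jordan domain which does not contain $0$. Let $g_Z$ be the Green function of its
complement with pole at $\infty$.

By conformal invariance $g_Z(0)=g_Y(0)$, where $g_Y$ is the Green function of
the complement of $Y$ with pole at $-1$. Since $Y\supset[1/4,1/2]$, domain
monotonicity bounds $g_Y$ by an absolute constant on $\{|w|\le3/4\}$. The map
$w\mapsto(2(w_0-w))^\gamma$ takes $\{|w-w_0|<1/2\}\setminus Y$ onto the right
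half of the unit disc, and $g_Y$ vanishes on the preimage of the diameter. The
harmonic measure of the half circle at $x\in(0,1)$ is $(4/\pi)\arctan x$. Hence
\[
g_Z(0)\le C(2w_0)^\gamma=C(\theta)\kappa^{-\gamma}.
\]

Let $\nu$ be the harmonic measure at $0$ of the complement of $Z$. If $p(0)=1$
and $\deg p\le n$, then $\log|p|-ng_Z$ is subharmonic in this complement,
including $\infty$. So $-ng_Z(0)\le\int\log|p|\,d\nu$, and by Jensen's
inequality
\begin{equation}\label{eq:jensen}
\int|p|^2d\nu\ge e^{-2ng_Z(0)} .
\end{equation}
By Carath\'eodory's theorem on convex hulls, there is a probability measure
with weights $\nu_j$ at finitely many points $\zeta_j\in Z$ which gives the same
integrals as $\nu$ to $\zeta^k\bar\zeta^{\,l}$, $0\le k,l\le n_0$. Write
$\zeta_j=2w_j/(1+w_j)$ with $w_j=\rho_je^{2\ii\psi_j}\in Y$,
$|\psi_j|\le\theta$.

Take the direct sum over $j$ of Example \ref{ex:add} with $w=w_j$. Since
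$\rho_j\ge1/\kappa$, the symmetric Schwarz operator has its spectrum in
$[2/(\kappa+1),2\kappa/(\kappa+1)]$. Let the $j$th block of $r_0$ be
$(0,(\nu_j/\cos\psi_j)^{1/2})$. Then $\|r_0\|_A=1$, and
\[
\|p(P)r_0\|_A^2=\sum_j\nu_j|p(\zeta_j)|^2=\int|p|^2d\nu,\qquad\deg p\le n_0 .
\]
The theorem follows from (\ref{eq:jensen}).
\end{proof}

\begin{remark}
A real example is obtained by regarding the spaces as real and using the form
$\re B$. This changes neither the projectors nor the angle. The example also
satisfies (K1)--(K3) with $V_0=\{0\}$, $K=\sqrt2\sec\theta$ and
$\lambda=1/\kappa$, while $\gamma\ge K/(2\sqrt2)$. So the linear growth in $K$
of the exponent in Theorem \ref{th:pe} cannot be avoided.
\end{remark}

\begin{example}\label{ex:mult}
Let $m\ge3$ and $\omega_*\le\omega\le2$. Choose $\sigma\in[0,\tan\theta]$ such
that $\omega=2/(1+\sigma\cot(\pi/m))$. Identify $V=\mathbb{R}^2$ with
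$\mathbb{C}$, and take the real form $B(u,v)=\re((1-\ii\sigma)u\bar v)$, whose
complexification has angle $\theta$. With $\beta=2\pi/m$, put
\[
u_k=e^{\ii k\beta},\qquad w_k=u_{k-1}-u_k,\qquad V_k=\mathbb{R}w_k .
\]
The orthogonal projectors onto $V_1,\dots,V_m$ sum to $(m/2)I$, so $\kappa=1$.
We have $B(u_{k-1},w_k)=1-\cos\beta+\sigma\sin\beta$ and
$B(w_k,w_k)=2(1-\cos\beta)$. Hence $\omega P_ku_{k-1}=w_k$, that is,
$(I-\omega P_k)u_{k-1}=u_k$. It follows that $Eu_0=u_m=u_0$, and $I-E$ is
singular. So the limit $\omega_*$ in Theorem \ref{th:mult} is sharp. In
particular, Theorem \ref{th:add} has no analogue for the undamped
multiplicative method when $\theta\ge\pi/m$.
\end{example}

\appendix
\section{Appendix}

In this appendix, we construct the polynomial used in Lemma \ref{le:poly}. Let
$D$ be a closed Jordan domain, and let $\Phi$ map its exterior conformally onto
the exterior of the unit disc, with $\Phi(\infty)=\infty$ and
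$\Phi'(\infty)>0$. The Faber polynomial $F_n$ is the polynomial part of $\Phi^n$
at infinity. If $\partial D$ has finite total rotation $\mathcal V$ (the total
variation of its tangent angle), then
\begin{equation}\label{eq:faber}
\max_D|F_n|\le\mathcal V/\pi ;
\end{equation}
see Chapter I, \S6 of \cite{Gaier}.

\begin{lemma}\label{le:faber}
Let $0<\phi<\pi$, $\gamma=\pi/(2\pi-2\phi)$ and $t,\eta\in(0,1)$. There is a
real polynomial $q$ with
\[
q(-t)=1,\qquad\max_{D_\phi}|q|\le\eta,\qquad
\deg q\le1+e\gamma t^{-\gamma}\log(5+4/\eta).
\]
\end{lemma}

\begin{proof}
Take $D=D_\phi$ and $g=\log|\Phi|$. Since $D_\phi$ lies in the closed unit
disc, the maximum principle gives $g(\zeta)\ge\log|\zeta|$ for $|\zeta|>1$. In
the region $0<|\zeta|<e^{1/\gamma}$, $|\arg(-\zeta)|<\pi-\phi$, consider the
harmonic function $\re(-\zeta)^\gamma/(e\gamma)$. It vanishes on the straight
sides, and on the arc it is at most $1/\gamma\le g$. Hence
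$g(-t)\ge t^\gamma/(e\gamma)$.

The total rotation of $\partial D_\phi$ is $2\phi+\pi+|\pi-2\phi|\le4\pi$. So
$|F_n|\le4$ on $D_\phi$ by (\ref{eq:faber}). The function $F_n-\Phi^n$ is
holomorphic outside $D_\phi$, vanishes at infinity, and has modulus at most $5$
on the boundary. Therefore
\[
|F_n(-t)|\ge\exp\bigl(nt^\gamma/(e\gamma)\bigr)-5\ge4/\eta
\]
for $n=\lceil e\gamma t^{-\gamma}\log(5+4/\eta)\rceil$. By symmetry $F_n$ is
real, and we may take $q=F_n/F_n(-t)$.
\end{proof}

\end{document}
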